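# A short proof of Koszmider's theorem on small masas of the Calkin algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koszmider proved that, after adding Cohen reals to a model of CH, every Boolean algebra of size ω₁ with no countably generated ultrafilter is the algebra of projections of ω₂ unitarily non-equivalent masas of the Calkin algebra, each generated by its projections and none having a commutative lift. We give a short self-contained proof. It treats CH and the Cohen models together, uses no forcing names, and does not need CH in the ground model when uncountably many Cohen reals are added.

## 1. Introduction

Let $\mathcal Q=\mathcal B(\ell_2)/\mathcal K(\ell_2)$ be the Calkin algebra, with quotient map $\pi$. A *masa* is a maximal abelian C\*-subalgebra. A masa of $\mathcal Q$ has a *commutative lift* if it is the image under $\pi$ of a commutative C\*-subalgebra of $\mathcal B(\ell_2)$. Masas $M,N$ are *unitarily equivalent* if $N=uMu^*$ for a unitary $u\in\mathcal Q$. The Stone space of a Boolean algebra $A$ is denoted $K_A$.

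### Known results

Under the continuum hypothesis (CH), Anderson [1] constructed a masa of $\mathcal Q$ that is generated by projections and has no commutative lift. Shelah and Steprāns [7] weakened the hypothesis, and Koszmider [4] removed it. The following statement also prescribes the isomorphism type.

> **(†)** For every Boolean algebra $A$ of cardinality $\omega_1$ with no countably generated ultrafilter, there are $\omega_2$ pairwise unitarily non-equivalent masas of $\mathcal Q$, each \*-isomorphic to $C(K_A)$ and none having a commutative lift.

**Theorem A** (Koszmider [5, Theorem 1.2]). *Statement (†) holds after adding any number of Cohen reals to a model of CH.*

The case in which CH still holds is [4, Theorem 1.1(B)]. For the other case, [5] constructs under CH masas that remain maximal after Cohen forcing. That proof uses a substitution lemma involving names for operators, ultrafilters and spectral values, then a recursion with three kinds of bookkeeping, and finally a transfer to the full extension. I know of no other proof.

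### What is new

We derive (†) directly from the following hypothesis. Here ZFC⁻ is ZFC without the power set axiom.

> **(∗)** There is an increasing sequence $(W_\alpha)_{\alpha<\omega_1}$ of transitive models of ZFC⁻ such that every real belongs to some $W_\alpha$, and each $W_{\alpha+1}$ contains a Cohen real over $W_\alpha$.

Recall that $c\in\omega^\omega$ is *Cohen over* $W$ if every dense subset of the tree $\omega^{<\omega}$ that belongs to $W$ contains an initial segment of $c$. In particular $c\notin W$.

**Theorem B.** *Hypothesis (∗) implies (†).*

Hypothesis (∗) holds in both of the following cases.

* *CH holds.* Enumerate the reals in type $\omega_1$. Recursively choose increasing countable elementary submodels $W_\alpha$ of $H(\omega_1)$, putting the $\alpha$-th real and a Cohen real over $W_\alpha$ into $W_{\alpha+1}$. Such submodels are transitive.
* *The universe is $V[c_i:i<\kappa]$, obtained by adding $\kappa\ge\omega_1$ Cohen reals to an arbitrary model $V$.* Let $W_\alpha$ be the $H(\omega_1)$ of $V[c_i: i<\alpha\text{ or }\omega_1\le i<\kappa]$. Every real depends on countably many coordinates, and $c_\alpha$ is Cohen over $W_\alpha$ [6, Chapter VIII].

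Adding countably many Cohen reals preserves CH. So Theorem B contains Theorem A in full, and extends it to arbitrary ground models when $\kappa\geq\omega_1$.

Three changes make the proof short.

1. We extend an embedding by a generic direct sum of finite-dimensional embeddings. The result is automatically an embedding, so the Boolean isomorphism type needs no separate verification.
2. We follow an arbitrary filtration of $A$, fixed in advance. An unwanted commuting operator is eliminated at the first step where the relevant ultrafilter splits. No bookkeeping is needed.
3. Commutative lifts and unitary equivalences are both excluded by one invariant: the stages $\alpha$ at which new projections of the masa appear.

A recursion of length $\omega_1$ was already used in [1]. The idea of using finite blocks to defeat an operator that takes two values over a split ultrafilter comes from [4, 5]. Building a maximal object along an $\omega_1$-sequence of Cohen reals is a familiar technique for almost disjoint families (see [2, Section 11]).

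No result of [4, 5] is used. Besides basic C\*-algebra theory and Stone duality, we need only the **Weyl–von Neumann theorem** [3, Section II.4]: every self-adjoint operator in $\mathcal B(\ell_2)$ is a compact perturbation of a self-adjoint operator that is diagonal in some orthonormal basis.

Sections 2–5 prove Theorem B. Section 6, which is independent of them, gives a short proof of the converse result of [5].

## 2. Preliminaries

An *embedding* of a Boolean algebra $B$ into a unital C\*-algebra is an injective map $\varphi$ into the projections such that
$$\varphi(1)=1,\qquad \varphi(a\wedge b)=\varphi(a)\varphi(b),\qquad \varphi(\neg a)=1-\varphi(a).$$
Its linear extension to the locally constant functions on $K_B$ is isometric. So it extends to a \*-isomorphism $C(K_B)\to C^*(\varphi[B])$, also denoted $\varphi$. In particular, the projections of $C^*(\varphi[B])$ are exactly the elements of $\varphi[B]$. We identify ultrafilters of $B$ with homomorphisms $B\to\{0,1\}$.

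Given an orthonormal basis $(e_n)$ and $N\subseteq\omega$, let $\ell_2(N)$ be the closed span of $\{e_n:n\in N\}$, and let $P_N$ be the projection onto it. The next lemma is standard.

**Lemma 1.** *If $B$ is countable and $\varphi:B\to\mathcal Q$ is an embedding, there are an orthonormal basis and a Boolean homomorphism $b\mapsto N_b\subseteq\omega$ such that $\varphi(b)=\pi(P_{N_b})$ for all $b\in B$.*

*Proof.* The space $K_B$ is compact, metrizable and zero-dimensional, so we may assume $K_B\subseteq\mathbb R$. Then $h=\varphi(\mathrm{id})$ is self-adjoint with spectrum $K_B$. By the Weyl–von Neumann theorem, $h=\pi(\operatorname{diag}(x_n))$ in some basis. Every cluster point of $(x_n)$ lies in the spectrum of $h$, so $\operatorname{dist}(x_n,K_B)\to0$. We may therefore assume $x_n\in K_B$ for all $n$. Then $\varphi(g)=g(h)=\pi(\operatorname{diag}(g(x_n)))$ for all $g\in C(K_B)$. Regarding $b$ as a clopen set, put $N_b=\{n:x_n\in b\}$. ∎

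Until the end of Section 5, fix $(W_\alpha)$ as in (∗). An operator, or a sequence of operators, is *in* $W_\alpha$ if a real coding its matrix entries in the standard basis belongs to $W_\alpha$. Sums (including strongly convergent ones), products, adjoints and norms are arithmetically definable from these codes, so each $W_\alpha$ computes them correctly. Put
$$\mathcal Q_\alpha=\{\pi(T): T\text{ is in }W_\alpha\}.$$
These sets increase, cover $\mathcal Q$, and are closed under products and adjoints. Each self-adjoint element of $\mathcal Q_\alpha$ has a self-adjoint lift in $W_\alpha$.

All C\*-algebras, characters and ultrafilters below are taken in the full universe.

## 3. A generic extension

Let $B\subseteq B'$ be Boolean algebras, let $\varphi:B\to\mathcal Q$ be an embedding, and let $x$ be an ultrafilter of $B$.

* We say that $x$ *splits* in $B'$ if it extends to two different ultrafilters of $B'$.
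* We say that $t\in\mathcal Q$ *varies over* $x$ if $t$ is self-adjoint, commutes with $\varphi[B]$, and there are characters $\chi_0,\chi_1$ of $C^*(\varphi[B],t)$ with $\chi_0\circ\varphi=\chi_1\circ\varphi=x$ and $\chi_0(t)\ne\chi_1(t)$.

**Lemma 2.** *Let $B\subseteq B'$ be countable and let $\beta<\omega_1$. Every embedding $\varphi:B\to\mathcal Q$ extends to an embedding $\psi:B'\to\mathcal Q$ with the following property. If $t\in\mathcal Q_\beta$ varies over an ultrafilter of $B$ that splits in $B'$, then $t$ does not commute with $\psi[B']$.*

*Proof.* Take a basis and sets $N_b$ from Lemma 1. Note that $N_b$ is infinite when $b\ne0$. Write $B'$ as the union of finite subalgebras $F_0\subseteq F_1\subseteq\cdots$.

**A tree of extensions.** A *$k$-block* on a nonempty finite interval $I\subseteq\omega$ is an embedding $\sigma:F_k\to\mathcal B(\ell_2(I))$ such that
$$\sigma(b)=P_{N_b\cap I}\qquad(b\in B\cap F_k).$$
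We regard each $\sigma(a)$ as an operator on $\ell_2$ that vanishes on $\ell_2(I)^\perp$.

To specify a $k$-block is to decompose $\ell_2(N_b\cap I)$, for each atom $b$ of $B\cap F_k$, into nonzero orthogonal summands indexed by the atoms of $F_k$ below $b$. Hence, given $k$ and $n$, there are $k$-blocks on $[n,n')$ for all sufficiently large $n'$. For each $k$ and $I$, fix a countable norm-dense set of $k$-blocks on $I$, and call its members *allowed*.

Consider the tree of finite sequences $(\sigma_0,\dots,\sigma_{l-1})$, where $\sigma_k$ is an allowed $k$-block on $I_k$, and $I_0,I_1,\dots$ are consecutive intervals starting at $0$. Every node has a countably infinite set of immediate successors, so we may identify this tree with $\omega^{<\omega}$.

An infinite branch $(\sigma_k)$ defines
$$\Psi(a)=\sum_{k:\ a\in F_k}\sigma_k(a),\qquad \psi(a)=\pi(\Psi(a))\qquad(a\in B').$$
Each $a$ belongs to all but finitely many $F_k$, and finitely many blocks do not matter modulo compact operators. So $\psi$ preserves the Boolean operations and extends $\varphi$. It is injective because $\Psi(a)$ has infinite rank for $a\neq0$.

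**Choosing the branch.** For an operator $T$, an element $a\in B'$, a rational $\varepsilon>0$ and $m\in\omega$, let $D(T,a,\varepsilon,m)$ be the set of nodes $(\sigma_0,\dots,\sigma_k)$ such that
$$k\ge m,\qquad a\in F_k,\qquad \|\sigma_k(\neg a)\,T\,\sigma_k(a)\|>\varepsilon .$$
The algebra $B'$, the sequence $(F_k)$ and the blocks labelling the tree are coded by a single real. This real lies in $W_\gamma$ for some $\gamma\ge\beta$. Thus $D(T,a,\varepsilon,m)\in W_\gamma$ whenever $T$ is in $W_\beta$. Let $\psi$ be given by a branch that is Cohen over $W_\gamma$.

**Verification.** Suppose that $t\in\mathcal Q_\beta$ varies over $x$, as witnessed by $\chi_0,\chi_1$, and that $x$ splits in $B'$. Choose a self-adjoint lift $T$ of $t$ in $W_\beta$, and an element $a\in B'$ on which two extensions of $x$ disagree. Put $\lambda_i=\chi_i(t)$, and fix a rational $\varepsilon$ with $0<6\varepsilon<|\lambda_0-\lambda_1|$.

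We claim that $D(T,a,\varepsilon,m)$ is dense for every $m$. Extend a given node to a node $(\sigma_0,\dots,\sigma_{k-1})$ with $k\ge m$ and $a\in F_k$. Let $[0,n)$ be the union of its intervals. Let $b$ be the atom of $B\cap F_k$ with $x(b)=1$. By the choice of $a$, both $b\wedge a$ and $b\wedge\neg a$ are nonzero.

For $i=0,1$, every cofinite subset $N$ of $N_b$ supports a finitely supported unit vector $v$ with $\|(T-\lambda_i)v\|<\varepsilon$. Otherwise we would have
$$P_N(T-\lambda_i)^2P_N\ge\varepsilon^2P_N .$$
Since $\pi(P_N)=\varphi(b)$, applying $\chi_i\circ\pi$ would give $0\ge\varepsilon^2$.

We can therefore choose unit vectors $v_0,v_1$ with disjoint finite supports in $N_b\setminus[0,n)$ such that $\|(T-\lambda_i)v_i\|<\varepsilon$. The vectors $w_\pm=(v_0\pm v_1)/\sqrt2$ are orthonormal, and
$$|\langle Tw_+,w_-\rangle|\ \ge\ \tfrac12|\lambda_0-\lambda_1|-\sqrt2\,\varepsilon\ >\ \varepsilon .$$

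Take $I=[n,n')$ with $n'$ large. When decomposing $\ell_2(N_b\cap I)$, put $w_+$ in the summand of an atom below $b\wedge a$, and put $w_-$ in the summand of an atom below $b\wedge\neg a$. This gives a $k$-block $\sigma$ on $I$ with
$$\|\sigma(\neg a)T\sigma(a)\|\ge|\langle Tw_+,w_-\rangle|>\varepsilon.$$
Appending a sufficiently close allowed block to our node gives a member of $D(T,a,\varepsilon,m)$. This proves the claim.

The chosen branch meets all these dense sets, so $\|\sigma_k(\neg a)T\sigma_k(a)\|>\varepsilon$ for infinitely many $k$. These operators are compressions of $\Psi(\neg a)T\Psi(a)$ to the pairwise orthogonal spaces $\ell_2(I_k)$. Hence $\Psi(\neg a)T\Psi(a)$ is not compact. Thus $(1-\psi(a))\,t\,\psi(a)\neq0$, and $t$ does not commute with $\psi(a)$. ∎

## 4. The masa

Fix $A$ as in (†). Call a function $f:\omega_1\to\omega_1$ *admissible* if it is nondecreasing and $f(\alpha)>\alpha$ for all $\alpha$.

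**Proposition 3.** *For every admissible $f$ there is a masa $M\cong C(K_A)$ of $\mathcal Q$ such that:*

(a) *each $\mathcal Q_\alpha$ contains only countably many projections of $M$;*

(b) *for unboundedly many $\delta<\omega_1$, no projection of $M$ lies in $\mathcal Q_{f(\delta)}\setminus\mathcal Q_\delta$.*

*Proof.* Enumerate $A=\{a_i:i<\omega_1\}$, and let $A_\alpha$ be the subalgebra generated by $\{a_i:i<\alpha\}$. Define an embedding $\varphi:A\to\mathcal Q$ recursively. Start with $A_0=\{0,1\}$, take unions at limits, and pass from $A_\alpha$ to $A_{\alpha+1}$ by Lemma 2 with $\beta=f(\alpha)$. Put $M=C^*(\varphi[A])\cong C(K_A)$ and $M_\alpha=C^*(\varphi[A_\alpha])$.

**Claim.** *If $t\in\mathcal Q_{f(\alpha)}$ is self-adjoint and commutes with $M$, then $t\in M_\alpha$.*

Suppose $t\notin M_\alpha$. By the Stone–Weierstrass theorem, two distinct characters of $C^*(M_\alpha,t)$ agree on $M_\alpha$. They must differ at $t$. Extend them to characters $\chi_0,\chi_1$ of the commutative algebra $C^*(M,t)$. Let $x$ be the common restriction of $\chi_0\circ\varphi$ and $\chi_1\circ\varphi$ to $A_\alpha$.

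Since $A_\alpha$ is countable, $x$ does not generate an ultrafilter of $A$. So $x$ splits in some $A_\mu$ with $\mu>\alpha$. The chain is continuous, so the least such $\mu$ is a successor $\gamma+1$, with $\gamma\ge\alpha$. Then $x$ has a unique extension $y$ to $A_\gamma$, and $y$ splits in $A_{\gamma+1}$.

By uniqueness, both $\chi_0\circ\varphi$ and $\chi_1\circ\varphi$ restrict to $y$ on $A_\gamma$. Thus $t$ varies over $y$. Since $t\in\mathcal Q_{f(\gamma)}$, Lemma 2 shows that $t$ does not commute with $\varphi[A_{\gamma+1}]$. This contradiction proves the Claim.

The sets $\mathcal Q_{f(\alpha)}$ cover $\mathcal Q$, so the Claim shows that $M$ is a masa. It also shows that
$$\text{every projection of $M$ in $\mathcal Q_{f(\alpha)}$ belongs to }\varphi[A_\alpha].\tag{1}$$
This gives (a). For (b), choose $h:\omega_1\to\omega_1$ with $\varphi[A_\alpha]\subseteq\mathcal Q_{h(\alpha)}$ for all $\alpha$. Unboundedly many limit ordinals $\delta$ are closed under $h$. For these we have $\varphi[A_\delta]\subseteq\mathcal Q_\delta$, and (1) gives (b). ∎

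## 5. Proof of Theorem B

Let $f$ be admissible. Call a masa *$f$-full* if, for all sufficiently large $\delta<\omega_1$, it has a projection in $\mathcal Q_{f(\delta)}\setminus\mathcal Q_\delta$. We make three observations.

**(i) Being $f$-full is invariant under unitary equivalence.** A unitary $u$ belongs to $\mathcal Q_\delta$ for all large $\delta$. For such $\delta$, conjugation by $u$ maps each of $\mathcal Q_\delta$ and $\mathcal Q_{f(\delta)}$ onto itself.

**(ii) The masa $M$ given by Proposition 3 for $f$ is not $f$-full, but it is $g$-full for some admissible $g$.** The first assertion is (b). Since $M$ has $\omega_1$ projections, (a) gives for each $\delta$ a projection $p_\delta\in M\setminus\mathcal Q_\delta$. Take an admissible $g$ with $p_\delta\in\mathcal Q_{g(\delta)}$ for all $\delta$.

**(iii) An infinite-dimensional masa $M$ with a commutative lift is $f$-full for every admissible $f$.** Let $\mathcal D$ be the abelian von Neumann algebra generated by the lift. Then $\pi[\mathcal D]=M$ by maximality. So $\mathcal D$ is infinite-dimensional, and it contains a sequence $(E_n)$ of nonzero pairwise orthogonal projections.

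Let $\delta$ be large enough that $(E_n)$ is in $W_\delta$. Choose $J\subseteq\omega$ in $W_{\delta+1}\setminus W_\delta$, and put $E=\sum_{n\in J}E_n\in\mathcal D$. Then $\pi(E)$ is a projection of $M$ in $\mathcal Q_{\delta+1}\subseteq\mathcal Q_{f(\delta)}$.

Suppose that $\pi(E)=\pi(T)$ with $T$ in $W_\delta$. Since $T-E$ is compact, $\|(T-E)E_n\|\to0$. So $J$ differs by a finite set from $\{n:\|TE_n\|>1/2\}$, which belongs to $W_\delta$. This contradicts $J\notin W_\delta$. Hence $\pi(E)\notin\mathcal Q_\delta$, proving (iii).

Now construct masas $M_\xi\cong C(K_A)$ and admissible functions $g_\xi$, for $\xi<\omega_2$, such that $M_\xi$ is $g_\xi$-full. At stage $\xi$, choose an admissible $f$ that eventually dominates every $g_\eta$ with $\eta<\xi$. This is possible because there are at most $\omega_1$ such functions: include them in a list $(h_i)_{i<\omega_1}$ and put
$$f(\delta)=\delta+1+\sup\{h_i(\gamma):i,\gamma\le\delta\}.$$
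Let $M_\xi$ be given by Proposition 3 for $f$, and let $g_\xi$ be given by (ii).

Every earlier $M_\eta$ is $f$-full, while $M_\xi$ is not. By (i), $M_\xi$ is not unitarily equivalent to any earlier $M_\eta$. By (iii), it has no commutative lift. This proves Theorem B, and hence Theorem A. ∎

## 6. The converse

The hypothesis on ultrafilters in (†) is necessary, by the following ZFC theorem. As in [5], we find a projection supported at the given point. We do so without Martin's axiom or Bell's theorem.

We use three standard facts [2]. The cardinal $\mathfrak p$ is uncountable. A downward directed family of fewer than $\mathfrak p$ infinite subsets of a countable set has an infinite pseudointersection. Fewer than $\mathfrak p$ functions $\omega\to\omega$ are eventually dominated by a single function, that is, $\mathfrak p\le\mathfrak b$.

**Theorem C** (Koszmider [5, Theorem 1.1]). *If a masa $M$ of $\mathcal Q$ is \*-isomorphic to $C(K)$, with $K$ compact Hausdorff, then no point of $K$ has a neighbourhood base of size less than $\mathfrak p$.*

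*Proof.* Identify $M$ with $C(K)$, and suppose that $x\in K$ has a base of size $\kappa<\mathfrak p$. Choose real functions $g_\xi\in M$, for $\xi<\kappa$, whose only common zero is $x$. Let $T_\xi$ be self-adjoint lifts of them.

Let $S$ be the countable set of normalizations of nonzero finitely supported vectors with coordinates in $\mathbb Q+i\mathbb Q$. For finite $F\subseteq\kappa$ and $n\ge1$, put
$$S(F,n)=\{v\in S:\ \operatorname{supp}v\subseteq[n,\infty),\ \|T_\xi v\|<1/n\text{ for all }\xi\in F\}.$$
This set is nonempty. Otherwise $P\big(\sum_{\xi\in F}T_\xi^2\big)P\ge n^{-2}P$ for $P=P_{[n,\infty)}$, and applying $\pi$ and evaluating at $x$ gives $0\ge n^{-2}$. The sets $S(F,n)$ are downward directed. Each is infinite, since it contains vectors supported arbitrarily far out.

Let $\{v_k:k\in\omega\}$ be an injectively enumerated pseudointersection of these sets. Then $\min\operatorname{supp}v_k\to\infty$ and $\|T_\xi v_k\|\to0$ for every $\xi$. Choose $h_\xi(j)$ so that $\|T_\xi v_k\|<2^{-j}$ for all $k\ge h_\xi(j)$, and let $h$ eventually dominate every $h_\xi$. Pick $k_j\ge h(j)$ so that the vectors $v_{k_j}$ have disjoint supports, and let $E$ be the projection onto their closed span. Then $\sum_j\|T_\xi v_{k_j}\|<\infty$, so $T_\xi E$ is compact for every $\xi$.

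Put $e=\pi(E)$. The closed ideal $\{g\in M:ge=0\}$ contains every $g_\xi$, so it contains every function vanishing at $x$. Hence $ge=g(x)e$ for all $g\in M$, and taking adjoints gives $eg=g(x)e$. Thus $e\mathcal Qe$ commutes with $M$, and so lies in $M$ by maximality. But $e\mathcal Qe\cong\mathcal Q$ is not commutative, a contradiction. ∎

Consequently, under (∗), a Boolean algebra $A$ of cardinality $\omega_1$ has $C(K_A)$ \*-isomorphic to a masa of $\mathcal Q$ if and only if $A$ has no countably generated ultrafilter.
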